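# A short proof of the Agore–Militaru theorem on current Leibniz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak h$ be a Leibniz algebra over a field. Agore and Militaru proved that the functor $A\mapsto\mathfrak h\otimes A$, from commutative algebras to Leibniz algebras, has a left adjoint exactly when $\mathfrak h$ is finite dimensional, and has no right adjoint unless $\mathfrak h=0$. We give a short, complete proof. It uses no structure constants, dual coalgebras, free Leibniz algebras, preservation of limits or adjoint functor theorem. We then derive their results on universal bialgebras and Hopf algebras, automorphisms, gradings and group actions by matrix multiplication.

## 1. The theorem and earlier proofs

Let $k$ be any field, and let $\mathrm{Alg}$ be the category of commutative, associative, unital $k$-algebras. Let $\mathrm{Lbz}$ be the category of Leibniz algebras, that is, vector spaces with a bilinear bracket satisfying
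$$[x,[y,z]]=[[x,y],z]-[[x,z],y].$$
For $\mathfrak h\in\mathrm{Lbz}$ and $A\in\mathrm{Alg}$, the *current algebra* $\mathfrak h\otimes A$ is the Leibniz algebra with bracket $[x\otimes a,y\otimes b]=[x,y]\otimes ab$. An algebra map $\theta:A\to A'$ induces a Leibniz homomorphism $\theta_*=\mathrm{id}\otimes\theta$.

**Theorem 1** (Agore–Militaru [1, Theorem 2.1]). *Let $\mathfrak h$ be a Leibniz algebra, and consider the functor $\mathfrak h\otimes-:\mathrm{Alg}\to\mathrm{Lbz}$.*

*(i) If $\mathfrak h$ is finite dimensional, the functor has a left adjoint.*

*(ii) If the functor has a left adjoint, $\mathfrak h$ is finite dimensional.*

*(iii) If the functor has a right adjoint, $\mathfrak h=0$.*

### Earlier proofs

The model for (i) is Tambara's theorem for associative algebras [10, Theorem 1.1]. I know of three approaches to (i).

- **Structure constants.** In [1], the left adjoint is presented by explicit polynomials, and its universal property is checked by index computations. The same method is used for Poisson algebras in [2]. Goswami, Mishra and Pattanayak [6] extend the construction to algebras over operads in characteristic zero, and recover (i) and (ii) as their Corollary 5.7.
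- **The dual coalgebra.** For Lie algebras in characteristic zero, (i) appears earlier in work of Berest, Felder, Patotski, Ramadoss and Willwacher [3, Proposition 6.1]. They take a quotient of $\mathrm{Sym}(\mathfrak g\otimes\mathfrak h^*)$ by relations written using the cobracket of $\mathfrak h^*$. This is the most concise earlier construction I know.
- **General existence theorems.** Part (i) follows from Freyd's theorem on representable algebra-valued functors [5]. The construction then takes place inside the proof of that theorem.

For (ii), the argument in [1] uses preservation of products by right adjoints, and leaves the deduction of finite dimensionality to the reader. For (iii), it uses preservation of coproducts and examines the Leibniz coproduct $\mathfrak h\sqcup\mathfrak h$.

### What is new

The statements in this note are known. The contribution is a simpler proof of all of Theorem 1.

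- In (i), the relations are defined as the coordinates of the failure of a generic linear map to preserve brackets. They are never expanded or dualized. One identity then shows both that the resulting map is a homomorphism and that it is universal.
- In (ii), a finite spanning set of $\mathfrak h$ is read off from a single tensor. The universal property is used only for $A=k$, and its uniqueness clause is not needed.
- In (iii), we count the endomorphisms of $\mathfrak h$. No coproduct is formed.

The underlying ideas are classical. Imposing relations on a generic map is also the basis of [1, 3, 10]. Our proof of (ii) adapts the familiar universal-element argument that $A\mapsto V\otimes A$ is not representable when $\dim V=\infty$. Our proof of (iii) is an instance of the fact that left adjoints preserve initial objects.

## 2. Proof of Theorem 1

Call a Leibniz homomorphism $\eta:\mathfrak g\to\mathfrak h\otimes R$, with $R\in\mathrm{Alg}$, *universal* if every Leibniz homomorphism $\mathfrak g\to\mathfrak h\otimes A$ equals $\theta_*\eta$ for exactly one algebra map $\theta:R\to A$. The functor $\mathfrak h\otimes-$ has a left adjoint precisely when every $\mathfrak g$ admits a universal homomorphism. This is one of the standard equivalent definitions of an adjunction [7, §IV.1].

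**(i)** Let $e_1,\dots,e_n$ be a basis of $\mathfrak h$. The *coordinates* of $\sum_s e_s\otimes a_s\in\mathfrak h\otimes A$ are the elements $a_s\in A$. Given $\mathfrak g$ with basis $(b_i)_{i\in I}$, put $P=k[X_{si}:1\le s\le n,\ i\in I]$ and define a linear map
$$u:\mathfrak g\to\mathfrak h\otimes P,\qquad u(b_i)=\sum_{s=1}^n e_s\otimes X_{si}.$$
Every *linear* map $f:\mathfrak g\to\mathfrak h\otimes A$ equals $\theta_*u$ for exactly one algebra map $\theta:P\to A$, namely the one sending $X_{si}$ to the $s$-th coordinate of $f(b_i)$.

Let $J\subseteq P$ be the ideal generated by the coordinates of all the elements
$$D(x,y)=u[x,y]-[ux,uy],\qquad x,y\in\mathfrak g.$$
Since $\theta_*$ preserves brackets,
$$\theta_*D(x,y)=f[x,y]-[fx,fy].$$
So $f$ is a homomorphism if and only if $\theta(J)=0$, that is, if and only if $\theta$ factors through the quotient map $\pi:P\to P/J$. Hence $\eta=\pi_*u$ is a homomorphism (take $\theta=\pi$) and is universal.

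**(ii)** Let $\mathfrak g$ be the Leibniz algebra of all functions $\mathfrak h\to\mathfrak h$, with pointwise operations. Let $\eta:\mathfrak g\to\mathfrak h\otimes R$ be universal, and write the image of the identity function as
$$\eta(\mathrm{id}_{\mathfrak h})=\sum_{s=1}^m v_s\otimes r_s.$$
For each $x\in\mathfrak h$, evaluation at $x$ is a homomorphism $\mathfrak g\to\mathfrak h=\mathfrak h\otimes k$, so it equals $\theta_*\eta$ for some $\theta:R\to k$. Applying it to $\mathrm{id}_{\mathfrak h}$ gives $x=\sum_s\theta(r_s)v_s$. Thus $v_1,\dots,v_m$ span $\mathfrak h$.

**(iii)** If $T$ is a right adjoint, then
$$\mathrm{Lbz}(\mathfrak h,\mathfrak h)\cong\mathrm{Lbz}(\mathfrak h\otimes k,\mathfrak h)\cong\mathrm{Alg}(k,T\mathfrak h)$$
has exactly one element. So the identity map of $\mathfrak h$ equals the zero map, and $\mathfrak h=0$. ∎

This completes the proof of the theorem. Two remarks describe what else the argument gives.

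**The presentation in [1].** Since $D$ is bilinear, $J$ is generated by the coordinates of the $D(b_i,b_j)$. If $[b_i,b_j]=\sum_l\beta_{ij}^l b_l$ and $[e_s,e_t]=\sum_a\tau_{st}^a e_a$, these coordinates are
$$\sum_l\beta_{ij}^lX_{al}-\sum_{s,t}\tau_{st}^aX_{si}X_{tj}.$$
So $P/J$ is exactly the algebra $\mathcal A(\mathfrak h,\mathfrak g)$ of [1]. For $\mathfrak g=\mathfrak h$ we obtain its $n^3$ universal polynomials.

**Other kinds of algebras.** The Leibniz identity was never used. The proof applies to any full category of vector spaces with a bilinear product that contains $\mathfrak h$, all the algebras $\mathfrak h\otimes A$, and the function algebra used in (ii). In particular, it proves the Lie version of Theorem 1 in every characteristic.

## 3. The universal bialgebra and its applications

We now derive the other principal results of [1], namely Proposition 2.10, Theorems 2.11, 2.13, 3.1 and 3.5, and Propositions 3.3 and 3.6. We use the standard language of multiplicative matrices [8] and affine group schemes [11]. For its application to gradings, see [4].

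Let $\mathfrak h$ have basis $e_1,\dots,e_n$. Put $R=\mathcal A(\mathfrak h,\mathfrak h)$, write the universal homomorphism as $\eta(e_i)=\sum_s e_s\otimes x_{si}$, and let $M=(x_{si})$. A *coaction* of a commutative bialgebra $B$ on $\mathfrak h$ is a Leibniz homomorphism $\mathfrak h\to\mathfrak h\otimes B$ that is also a right comodule structure.

**Theorem 2.**

*(a) The algebra $R$ has a unique bialgebra structure for which $\eta$ is a coaction. It is given by $\Delta(x_{ij})=\sum_s x_{is}\otimes x_{sj}$ and $\varepsilon(x_{ij})=\delta_{ij}$. For every commutative bialgebra $B$, the map $\theta\mapsto\theta_*\eta$ is a bijection from bialgebra maps $R\to B$ to coactions of $B$.*

*(b) The map $\gamma\mapsto\gamma_*\eta$ is an isomorphism from the group of invertible group-like elements of the finite dual $R^\circ$ onto $\mathrm{Aut}(\mathfrak h)$.*

*(c) For an abelian group $G$, bialgebra maps $\theta:R\to k[G]$ correspond bijectively to $G$-gradings of $\mathfrak h$, by*
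$$\mathfrak h_\sigma=\{x\in\mathfrak h:\theta_*\eta(x)=x\otimes\sigma\}.$$
*Two maps $\theta,\theta'$ give isomorphic gradings if and only if $\theta'=\gamma\star\theta\star\gamma^{-1}$ for some $\gamma$ as in (b), where $\star$ denotes convolution.*

*(d) For a finite group $G$, bialgebra maps $R\to k[G]^*$ correspond bijectively to group homomorphisms $G\to\mathrm{Aut}(\mathfrak h)$.*

*(e) The localization $H=R[(\det M)^{-1}]$ is a Hopf algebra coacting on $\mathfrak h$. Every coaction of a commutative Hopf algebra $B$ is induced by a unique Hopf algebra map $H\to B$.*

Here a $G$-grading is a decomposition $\mathfrak h=\bigoplus_{\sigma\in G}\mathfrak h_\sigma$ with $[\mathfrak h_\sigma,\mathfrak h_\tau]\subseteq\mathfrak h_{\sigma\tau}$. Two gradings are isomorphic if some automorphism $w$ satisfies $w(\mathfrak h_\sigma)=\mathfrak h'_\sigma$ for all $\sigma$.

**Proof.** Record a linear map $f:\mathfrak h\to\mathfrak h\otimes A$ by the matrix $F\in\mathrm{Mat}_n(A)$ with $f(e_i)=\sum_s e_s\otimes F_{si}$. This is also the matrix of its $A$-linear extension to $\mathfrak h\otimes A$. The bracket is $A$-bilinear, so $f$ is a homomorphism if and only if its extension is. The matrices of homomorphisms therefore form a monoid $E(A)$ under matrix multiplication.

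Apply algebra maps to matrices entrywise. Universality of $\eta$ says that
$$\mathrm{Alg}(R,A)\to E(A),\quad\theta\mapsto\theta(M),\quad\text{is a bijection.}\tag{1}$$
In particular, algebra maps out of $R$ are equal if they agree on $M$.

For a matrix $F$ over $B$, let $F_j$ be its copy in the $j$-th factor of a tensor power of $B$. If $B$ is a bialgebra, the comodule axioms for $f$, evaluated on the basis, read
$$\Delta(F)=F_1F_2,\qquad\varepsilon(F)=1_n.\tag{2}$$

**(a)** We have $M_1M_2\in E(R\otimes R)$ and $1_n\in E(k)$. By (1), there are unique algebra maps $\Delta$ and $\varepsilon$ for which $M$ satisfies (2). Both $(\Delta\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes\Delta)\Delta$ send $M$ to $M_1M_2M_3$. Both $(\varepsilon\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes\varepsilon)\Delta$ fix $M$. So $R$ is a bialgebra.

Let $\theta:R\to B$ be an algebra map. Evaluated on $M$, the conditions $\Delta_B\theta=(\theta\otimes\theta)\Delta$ and $\varepsilon_B\theta=\varepsilon$ are exactly (2) for $F=\theta(M)$. Thus (1) matches bialgebra maps with coactions.

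**(b)** For $\alpha,\beta\in\mathrm{Alg}(R,A)$, the convolution $\alpha\star\beta$ is an algebra map, because $A$ is commutative. From $\Delta(M)=M_1M_2$ we get
$$(\alpha\star\beta)(M)=\alpha(M)\beta(M).\tag{3}$$
Hence (1) is an isomorphism of monoids. By the definition of the finite dual, the group-like elements of $R^\circ$ are the algebra maps $R\to k$, multiplied by convolution. Also $E(k)=\mathrm{End}_{\mathrm{Lbz}}(\mathfrak h)$. Taking invertible elements proves (b).

**(c)** A matrix over $k[G]$ is a finite sum $F=\sum_\sigma p_\sigma\sigma$ with $p_\sigma\in\mathrm{Mat}_n(k)$. Comparing coefficients turns (2) into
$$p_\sigma p_\tau=\delta_{\sigma,\tau}\,p_\sigma,\qquad\sum_\sigma p_\sigma=1_n.$$
This says that the $p_\sigma$ are the projections of a decomposition $\mathfrak h=\bigoplus_\sigma\mathfrak h_\sigma$, and then $\mathfrak h_\sigma=\{x:f(x)=x\otimes\sigma\}$.

For $x\in\mathfrak h_\sigma$ and $y\in\mathfrak h_\tau$ we have $[fx,fy]=[x,y]\otimes\sigma\tau$. This equals $f[x,y]$ exactly when $[x,y]\in\mathfrak h_{\sigma\tau}$. So coactions of $k[G]$ are the same as $G$-gradings, and (a) gives the bijection.

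Let $F=\theta(M)$, and let $\gamma$ correspond under (b) to $w\in\mathrm{Aut}(\mathfrak h)$. By (3),
$$(\gamma\star\theta\star\gamma^{-1})(M)=wFw^{-1}=\sum_\sigma(wp_\sigma w^{-1})\,\sigma.$$
This is the matrix of the grading with components $w(\mathfrak h_\sigma)$. The classification now follows from (1).

**(d)** The algebra $k[G]^*$ consists of the functions $G\to k$, with pointwise operations. So an element of $E(k[G]^*)$ is a function $F:G\to E(k)$. Condition (2) says that $F(\sigma\tau)=F(\sigma)F(\tau)$ and $F(1)=1_n$. Such functions are precisely the group homomorphisms $G\to\mathrm{Aut}(\mathfrak h)$. Now apply (a).

**(e)** Write $M$ also for its image over $H$. By (1) and the universal property of localization, $\theta\mapsto\theta(M)$ identifies $\mathrm{Alg}(H,A)$ with $E(A)\cap\mathrm{GL}_n(A)$. This set is a group, since the inverse of a bijective homomorphism is a homomorphism. We may therefore define algebra maps on $H$ by
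$$\Delta(M)=M_1M_2,\qquad\varepsilon(M)=1_n,\qquad S(M)=M^{-1}.$$
As in (a), $H$ is a bialgebra and $M$ defines a coaction. As in (3), both $S\star\mathrm{id}$ and $\mathrm{id}\star S$ are algebra maps sending $M$ to $1_n$. So $S$ is an antipode.

Let $F$ be the matrix of a coaction of a commutative Hopf algebra $B$. The antipode axiom and (2) give $S_B(F)F=FS_B(F)=1_n$. Hence $F=\theta(M)$ for a unique algebra map $\theta:H\to B$. It is a bialgebra map by the argument in (a). It also commutes with the antipodes, since the algebra maps $\theta S$ and $S_B\theta$ both send $M$ to $F^{-1}$. ∎

By its universal property, $H$ is isomorphic to the Hopf algebra $\mathcal H(\mathfrak h)$ of [1], which is obtained there from Takeuchi's commutative Hopf envelope [9]. The proof above identifies it with the coordinate ring of the classical automorphism group scheme of $\mathfrak h$, so Takeuchi's theorem is not needed.
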